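\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\kKMT}{\kappa_{\mathrm{KMT}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}

\title[Involutions and caps]{Involutions, caps, and the relative 10/8-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the relative 10/8-inequality for involutions, due to Konno, Miyazawa, and Taniguchi, without Floer theory.
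The correction term is defined as a minimum over equivariant spin caps.
Caps exist by an elementary surgery argument, and the minimum is finite by Kato's inequality for closed 4-manifolds, whose proof we include.
We also recover the known values of the correction term for Seifert homology spheres and two-bridge knots.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper gives a short proof of the main theorem of Konno, Miyazawa, and Taniguchi \cite[Theorem~1.1]{KMT}.
Kato~\cite{Ka} had adapted Furuta's 10/8-inequality \cite{Fu} to closed spin 4-manifolds with involution.
The theorem of \cite{KMT} says that Kato's inequality persists for cobordisms, once it is corrected by an invariant of the two ends.

In \cite{KMT}, as in Manolescu's relative version \cite{Ma} of Furuta's inequality, the correction term is extracted from the $K$-theory of a Seiberg--Witten Floer homotopy type.
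The later treatments and variants known to us, such as \cite{KMT2,Mo,BH,FT}, also use Floer homotopy types.
Here we close up the boundary instead, so that all analysis takes place on a closed 4-manifold.

\subsection{Relative 10/8-inequality for involutions}
Manifolds are smooth, compact, connected, and oriented, and involutions are smooth and orientation-preserving.
An involution $\iota$ that preserves the isomorphism class of a spin structure has two lifts $\pm\tilde\iota$ to the principal spin bundle, and $\tilde\iota^2=\pm1$.
It is called {\it odd} if $\tilde\iota^2=-1$.
Over a fixed component of codimension $2m$, the lift acts by $\pm e_1\cdots e_{2m}$, whose square is $(-1)^m$.
This gives the following criterion of Atiyah and Bott \cite[Proposition~8.46]{AB}:
\begin{equation}\label{eq: parity}
\begin{split}
&\text{$\iota$ is odd if it has a fixed component of codimension $2$,}\\
&\text{and is not odd if it has one of codimension $4$.}
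\end{split}
\end{equation}
An {\it odd manifold} is a spin manifold with an odd involution.
An isomorphism of odd manifolds is an equivariant diffeomorphism respecting the orientations and spin structures.
We often abbreviate $(Y,\frakt,\iota)$ to $Y$.

For a 4-manifold $W$ with an involution $\iota$, let $b^+_\iota(W)$ be the positive index of the intersection form on the subspace of $H_2(W;\R)$ fixed by $\iota$.
Thus $b^+(W)-b^+_\iota(W)$ is the positive index on the $(-1)$-eigenspace.

\begin{theo}[Konno--Miyazawa--Taniguchi]\label{main}
There is an invariant $\kappa(Y,\frakt,\iota)\in\frac1{16}\Z$ of odd rational homology 3-spheres such that:
\begin{itemize}
\item[(i)] $-2\kappa(Y,\frakt,\iota)\equiv\mu(Y,\frakt) \pmod{2\Z}$, where $\mu$ is the Rokhlin invariant.
\item[(ii)] $\kappa(Y,\frakt,f^{-1}\circ\iota\circ f)=\kappa(Y,\frakt,\iota)$ whenever $f$ is a diffeomorphism of $Y$ that preserves the orientation and $\frakt$.
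\item[(iii)] $\kappa(Y,\frakt,\iota)+\kappa(-Y,\frakt,\iota)\geq0$.
\item[(iv)] Suppose that $(W,\fraks)$ is a spin cobordism from $(Y_0,\frakt_0)$ to $(Y_1,\frakt_1)$ with $b_1(W)=0$, and that $\iota$ is an involution of $W$ that preserves $\fraks$ and restricts to odd involutions $\iota_0,\iota_1$. Then
\[
-\frac{\sigma(W)}{16}+\kappa(Y_0,\frakt_0,\iota_0)\leq b^+(W)-b^+_\iota(W)+\kappa(Y_1,\frakt_1,\iota_1).
\]
\end{itemize}
\end{theo}

By \eqref{eq: parity}, this contains \cite[Theorem~1.1]{KMT}, where the fixed-point sets are non-empty and of codimension $2$.
It also covers free odd involutions, as in \cite[Subsection~3.7]{KMT}.

Our invariant is defined as follows. For an odd 4-manifold $W$, put
\[
c(W):=\frac{\sigma(W)}{16}+b^+(W)-b^+_\iota(W).
\]
A {\it cap} of $Y$ is an odd 4-manifold $Z$ with $\partial Z\cong-Y$ and $b_1(Z)=0$. We set
\begin{equation}\label{eq: kappa}
\kappa(Y):=\min\{\,c(Z)\mid Z\text{ is a cap of }Y\,\}.
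\end{equation}
Theorem~\ref{main} follows by gluing from two facts: $c\geq0$ for closed manifolds (Theorem~\ref{closed}), and caps exist (Proposition~\ref{caps}).

\subsection{Comparison with the $K$-theoretic Fr{\o}yshov invariant}
Write $\kKMT$ for the invariant constructed in \cite{KMT}.
The next result is not needed for Theorem~\ref{main}.
It shows that \eqref{eq: kappa} can be evaluated in the cases that matter for applications.
We equip $S^3\subset\C^2$ with complex conjugation.

\begin{theo}\label{values}
For odd rational homology 3-spheres with non-empty fixed-point set, the invariant \eqref{eq: kappa} has the following properties.
\begin{itemize}
\item[(i)] $\kappa(S^3)=0$. If $\kappa'$ is any invariant that vanishes on $S^3$ and satisfies Theorem~\ref{main}~(iv), for example $\kKMT$, then
\[
-\kappa(-Y)\leq\kappa'(Y)\leq\kappa(Y).
\]
\item[(ii)] If $\kappa(Y')+\kappa(-Y')=0$, then $\kappa(Y\#Y')=\kappa(Y)+\kappa(Y')$ for every $Y$ and every equivariant connected sum at fixed points.
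\item[(iii)] Let $Y=\Sigma(a_1,\dots,a_n)$ be a Seifert homology sphere with $a_1$ even, and let $\iota$ change the sign of the first coordinate. Then $\kappa(\pm Y)=\mp\bar\mu(Y)/2$, where $\bar\mu$ is the Neumann--Siebenmann invariant.
\item[(iv)] Let $Y$ be the double branched cover of a two-bridge knot $K$, with the covering involution. Then $\kappa(\pm Y)=\mp\sigma(K)/16$.
\end{itemize}
\end{theo}

In particular, $\kappa=\kKMT$ on all connected sums of the manifolds $\pm Y$ in (iii) and (iv), and \cite[Theorems~1.6--1.8]{KMT} hold for $\kappa$.
The applications to stabilizing numbers, relative genera, and non-extendable involutions in the introduction of \cite{KMT} need only these facts about the invariant and Theorem~\ref{main}.

\begin{rem}
Theorem~\ref{main} does not determine its invariant uniquely, and we do not claim that $\kappa=\kKMT$ in general.
The Floer homotopy type of \cite{KMT} also yields results beyond Theorem~\ref{main} which we do not reprove, such as the refined inequalities of \cite[Subsection~3.8]{KMT} and the values on some hyperbolic manifolds.
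\end{rem}

\subsection{Caps and Floer $K$-theory}
The proof in \cite{KMT} uses Conley indices of approximate Seiberg--Witten flows, spectral flow to remove the dependence on the metric, equivariant duality for (iii), and the relative Bauer--Furuta invariant for (iv).
None of these occurs below.
Our proof of Theorem~\ref{main} quotes elliptic theory and the index theorem on closed manifolds, equivariant Bott periodicity, the Lickorish--Wallace theorem, and the intersection form of a double branched cover of $D^4$.

The idea of optimizing a 10/8-type quantity over spin fillings is due to Bohr and Lee~\cite{BL}.
They used Furuta's theorem in this way to define invariants of $\Z_2$-homology spheres without involution.
The definition \eqref{eq: kappa} and the gluing arguments are equivariant versions of theirs.
Section~\ref{sec: closed} follows Kato~\cite{Ka}, who builds on Furuta~\cite{Fu} and Nakamura~\cite{Na}, and we claim no novelty for it.
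What joins these two ingredients is Proposition~\ref{caps}.
Its proof uses Montesinos' description of surgery on strongly invertible knots \cite{Mon}, and it is related to the equivariant Lickorish--Wallace theorem of Cengiz and \"Ozt\"urk~\cite{CO}.
The additional point is that the spin structure has to extend over every handle, and this turns out to follow from \eqref{eq: parity}.

\subsection{Structure of the paper}
Section~\ref{sec: closed} proves the inequality for closed manifolds.
Section~\ref{sec: caps} constructs caps, and the proof of Theorem~\ref{main} is completed in Subsection~\ref{subsec: proof}.
Section~\ref{sec: calc} is a supplement containing the proof of Theorem~\ref{values}.

\section{The 10/8-inequality for closed odd 4-manifolds}\label{sec: closed}

The aim of this section is to prove the following.

\begin{theo}[{Kato \cite[Theorem~2.3]{Ka}}]\label{closed}
Every closed odd 4-manifold $X$ satisfies $c(X)\geq0$.
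\end{theo}

\subsection{Representations}
Let $G$ be the cyclic group of order $4$ with generator $j$.
A finite-dimensional orthogonal representation $V$ with $V^G=0$ is a sum of lines on which $j=-1$ and planes on which $j^2=-1$.
Let $\ell(V)$ be the number of summands.
On both kinds of summand $1-j$ has determinant $2$, so
\[
\det(1-j\mid V)=2^{\ell(V)}.
\]

\begin{lem}\label{BU}
Let $V,V'$ be two such representations, and let $r>0$.
If there is a continuous $G$-map $f\colon\{v\in V\mid |v|=r\}\to V'\setminus\{0\}$, then $\ell(V)\leq\ell(V')$.
\end{lem}

\begin{proof}
We use equivariant Bott periodicity \cite[Theorem~4.3]{At}.
For a complex representation $E$, the compactly supported group $K_G(E)$ is a free module over the representation ring $R(G)$ on one class $b_E$.
The restriction of $b_E$ to the origin is $\sum_k(-1)^k\Lambda^kE$, whose character at $j$ is $\det(1-j\mid E)$.

Extend $f$ to $V$ by $f(tv)=tf(v)$ for $t\geq0$.
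Then $f\times f$ is a proper $G$-map $V\otimes\C\to V'\otimes\C$ that preserves the origin.
Write $(f\times f)^*b_{V'\otimes\C}=\alpha\, b_{V\otimes\C}$ with $\alpha\in R(G)$.
Restricting to the origin and taking characters at $j$ gives $2^{\ell(V')}=\alpha(j)\,2^{\ell(V)}$.
Since $\alpha(j)\in\Z[i]$, we get $\ell(V)\leq\ell(V')$.
\end{proof}

\subsection{An involution on the configuration space}
Fix an $\iota$-invariant metric on $X$.
Let $S^\pm$ be the spinor bundles, $\rho$ the Clifford multiplication, and $D\colon\Gamma(S^+)\to\Gamma(S^-)$ the Dirac operator.
For the standard facts about them used below, see \cite{Mor}.

The quaternionic structure is an antilinear isometry $j$ of $S^\pm$ with $j^2=-1$.
It commutes with $D$ and with $\rho(a)$ for real forms $a$.
Pull-back by $\tilde\iota$ is a complex linear operator $\tau$ on $\Gamma(S^\pm)$.
It commutes with $D$ and $j$, and satisfies $\tau\rho(a)=\rho(\iota^*a)\tau$.
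Since $\iota$ is odd, $\tau^2=-1$.
Hence
\[
I:=\tau j
\]
is an antilinear involution that commutes with $D$ and $j$.

For $\phi\in S^+$, define a real self-dual 2-form $q(\phi)$ by
\[
\langle q(\phi),\omega\rangle=\langle i\rho(\omega)\phi,\phi\rangle\qquad(\omega\in\Lambda^+).
\]
We have $|q(\phi)|^2=2|\phi|^4$ and $q(\tau\phi)=\iota^*q(\phi)$.
As $j$ anticommutes with $i$, we also have $q(j\phi)=-q(\phi)$.
Consider the real Hilbert spaces
\begin{align*}
\U&=\{(a,\phi)\in L^2_3(\Lambda^1\oplus S^+)\mid a\in\im d^*,\ \iota^*a=-a,\ I\phi=\phi\},\\
\U'&=\{(\omega,\psi)\in L^2_2(\Lambda^+\oplus S^-)\mid \iota^*\omega=-\omega,\ I\psi=\psi\}.
\end{align*}
Let the generator of $G$ act by $-1$ on forms and by $j$ on spinors.
This action is isometric and fixes only $0$.
By the relations above, the formulas
\[
L(a,\phi)=(d^+a,\ D\phi),\qquad Q(a,\phi)=(-q(\phi),\ i\rho(a)\phi)
\]
define $G$-maps $\U\to\U'$.
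Their sum is the Seiberg--Witten map.
Multiplication is continuous on $L^2_3$, and the inclusion $L^2_3\subset L^2_2$ is compact.
So $Q$ is continuous and takes bounded sets to relatively compact sets.

\begin{lem}\label{index}
The operator $L$ is Fredholm, and $\ell(\Coker L)-\ell(\Ker L)=c(X)$.
\end{lem}

\begin{proof}
By Hodge theory, $d^+$ is injective on $\im d^*$, and its cokernel is the space of harmonic self-dual forms.
On the $(-1)$-eigenspaces of $\iota^*$, the cokernel therefore consists of $b^+(X)-b^+_\iota(X)$ lines.
The $I$-fixed parts of $\Ker D$ and $\Coker D$ are real forms of these complex vector spaces, and $j^2=-1$ on them.
So they consist of $\frac12\dim_\C\Ker D$ and $\frac12\dim_\C\Coker D$ planes.
The claim follows from $\ind_\C D=-\sigma(X)/8$.
\end{proof}

\begin{lem}\label{bound}
The zero set of $L+Q$ is bounded in $\U$.
\end{lem}

\begin{proof}
A zero $(a,\phi)$ is smooth by elliptic regularity.
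Put $\nabla_a=\nabla+ia$, and let $s$ be the scalar curvature.
The Weitzenb\"ock formula gives
\[
0=\nabla_a^*\nabla_a\phi+\frac s4\phi+i\rho(d^+a)\phi .
\]
Since $d^+a=q(\phi)$, at a maximum point of $|\phi|$ we obtain
\[
0\leq\tfrac12d^*d|\phi|^2\leq\operatorname{Re}\langle\nabla_a^*\nabla_a\phi,\phi\rangle=-\frac s4|\phi|^2-2|\phi|^4.
\]
Thus $\phi$, and with it $d^+a$, is uniformly bounded in $C^0$.
Fix $p>4$.
As $a\in\im d^*$, the elliptic estimate for $d^*+d^+$ bounds $a$ in $L^p_1$.
The equation $D\phi=-i\rho(a)\phi$ then bounds $\phi$ in $L^p_1$.
Multiplication is continuous on $L^p_k$ for $k\geq1$, so two more applications of these estimates bound $(a,\phi)$ in $L^p_3\subset L^2_3$.
\end{proof}

\subsection{Finite-dimensional approximation}

\begin{proof}[Proof of Theorem~\ref{closed}]
By Lemma~\ref{bound}, there is $r>0$ such that $L+Q$ has no zero of norm $r$.
Choose finite-dimensional $G$-invariant subspaces
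\[
(\im L)^\perp\subset V_1'\subset V_2'\subset\cdots\subset\U'
\]
with dense union.
Let $p_n$ be the orthogonal projection onto $V'_n$, and put $V_n=L^{-1}(V'_n)$.
The map $L\colon V_n\to V_n'$ has the same kernel and cokernel as $L\colon\U\to\U'$.
Hence $\ell(V_n')-\ell(V_n)=c(X)$ by Lemma~\ref{index}.
By Lemma~\ref{BU}, it is enough to find $n$ such that $L+p_nQ\colon V_n\to V_n'$ has no zero of norm $r$.

Suppose that there is such a zero $x_n$ for every $n$.
After passing to a subsequence, $Q(x_n)$ converges to some $y$.
Then $Lx_n=-p_nQ(x_n)$ converges to $-y$.
Since $L$ is Fredholm and $(x_n)$ is bounded, a further subsequence of $(x_n)$ converges in $\U$.
Its limit is a zero of $L+Q$ of norm $r$, which is a contradiction.
\end{proof}

\section{Caps for involutions}\label{sec: caps}

\subsection{Cobordisms}

\begin{lem}\label{glue}
Let $W,W'$ be odd 4-manifolds with boundary components isomorphic to $Y$ and $-Y$, respectively.
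Then $W\cup_YW'$ is an odd 4-manifold.
If $Y$ is a rational homology sphere, then $b_1$ and $c$ are additive under this gluing.
\end{lem}

\begin{proof}
Glue using equivariant collars and an isomorphism of the spin structures over $Y$.
As $Y$ is connected, the lifts of the two involutions agree over $Y$ up to one sign.
After changing the sign of one lift if necessary, they form a lift with square $-1$.
If $Y$ is a rational homology sphere, the Mayer--Vietoris sequence gives $H_k(W\cup_YW';\R)=H_k(W;\R)\oplus H_k(W';\R)$ for $k=1,2$.
This splitting respects the involutions and the intersection forms.
\end{proof}

In the next lemma, $(z,w)$ are complex coordinates on $S^1\times D^2\subset D^2\times D^2$.

\begin{lem}\label{handle}
Let $Y$ be a closed odd 3-manifold, and let $S^1\times D^2\subset Y$ be an invariant solid torus on which
\[
\text{\rm(A)}\quad\iota(z,w)=(-z,w)\qquad\text{or}\qquad\text{\rm(B)}\quad\iota(z,w)=(\bar z,\bar w).
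\]
Attach $D^2\times D^2$ to $[0,1]\times Y$ along this solid torus in $\{1\}\times Y$, and extend $\iota$ by the same formula.
In case {\rm(A)}, the spin structure of $Y$ extends and makes the result an odd 4-manifold.
In case {\rm(B)}, the same holds after replacing the coordinate $w$ by $zw$ if necessary.
\end{lem}

\begin{proof}
The coordinates $w$ and $w'=zw$ define framings that differ by one twist.
So the spin structure extends over exactly one of the two corresponding handles.
In the coordinates $(z,w')$, the involution is $(-z,-w')$ in case (A) and $(\bar z,\bar w')$ in case (B).
Thus $\iota$ extends linearly over both handles.

Take the handle over which the spin structure extends.
The extension is unique up to isomorphism, so $\iota$ preserves it, and $\iota$ is odd because it is odd on $Y$.
This settles (B).
In case (A), the handle for $w'$ contains an isolated fixed point, so \eqref{eq: parity} excludes it.
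\end{proof}

\subsection{Existence of caps}

\begin{prop}\label{caps}
Every odd rational homology 3-sphere has a cap.
\end{prop}

\begin{proof}
Any closed odd 3-manifold $Y$ is a double cover of the closed oriented 3-manifold $N=Y/\iota$, branched along a possibly empty link $B$.
The monodromy $\chi\colon H_1(N\setminus B)\to\Z_2$ is surjective and is non-zero on each meridian of $B$.
Lemma~\ref{handle} realizes the following two moves by odd cobordisms, each with a single 2-handle.

\smallskip
{\it Move A.}
Let $k\subset N\setminus B$ be a knot with $\chi(k)\neq0$, with an arbitrary framing.
The preimage of its framed neighborhood is a solid torus of type (A), with quotient map $(z,w)\mapsto(z^2,w)$.
Attaching the handle changes $N$ by surgery on the framed knot $k$, and adds the core of the new solid torus to $B$.

\smallskip
{\it Move B.}
Take an arc that joins two different components of $B$ and is otherwise disjoint from $B$.
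A small ball around the arc meets $B$ in a trivial two-string tangle, so its preimage is a solid torus of type (B).
Attaching the handle replaces $S^1\times D^2$ by $D^2\times S^1$.
Both have a ball as quotient, so $N$ is unchanged.
The fixed arcs $\{\pm1\}\times[-1,1]$ are replaced by $[-1,1]\times\{\pm1\}$, so the two components of $B$ merge into one.

\smallskip
Now start from the given rational homology sphere $Y$.
If $B$ is empty, one Move A makes it non-empty.
By the Lickorish--Wallace theorem \cite{Li,Wa}, surgery on some framed link in $N$ gives $S^3$.
Make this link disjoint from $B$.
If a component $k$ has $\chi(k)=0$, push a small arc of $k$ once through $B$.
This is an isotopy of the framed link in $N$, and it changes $\chi(k)$.
So we may apply Move A to every component, after which $N=S^3$.
Then apply Move B until $B$ is a knot.

We have obtained an odd cobordism $T$, built from 2-handles, from $Y$ to the double cover $Y'$ of $S^3$ branched along a knot.
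Take a Seifert surface for this knot, with Seifert matrix $A$, and push its interior into $D^4$.
The double cover $E$ of $D^4$ branched along this surface is simply connected and has intersection form $A+A^{\mathsf T}$ \cite{Kau,AK}.
The form is even, so $E$ has a unique spin structure, and the covering involution is odd by \eqref{eq: parity}.
Moreover $\det(A+A^{\mathsf T})\equiv\det(A-A^{\mathsf T})=1\pmod 2$, so $\partial E$ has only one spin structure.
Hence $\partial E\cong Y'$ as odd manifolds.

By Lemma~\ref{glue}, $Z=T\cup_{Y'}(-E)$ is an odd 4-manifold with boundary $-Y$.
The map $\pi_1(Y)\to\pi_1(Z)$ is surjective, so $b_1(Z)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{subsec: proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{caps}, both $Y$ and $-Y$ have caps.
For any cap $Z$ of $Y$ and any cap $Z'$ of $-Y$, Lemma~\ref{glue} and Theorem~\ref{closed} give
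\[
c(Z)+c(Z')=c(Z'\cup_YZ)\geq0.
\]
So the numbers $c(Z)$ form a non-empty subset of $\frac1{16}\Z$ that is bounded below, and the minimum \eqref{eq: kappa} exists.
Minimizing over $Z$ and $Z'$ proves (iii).

Isomorphic odd manifolds have the same caps, which proves (ii).

If $Z$ attains the minimum, then $-2\kappa(Y)\equiv\sigma(-Z)/8\pmod{2\Z}$.
Since $-Z$ is a spin manifold with boundary $(Y,\frakt)$, the right-hand side is $\mu(Y,\frakt)$.
This proves (i).

In (iv), the involution of $W$ is odd because it is odd on $Y_0$.
Let $Z$ be a cap of $Y_1$ that attains the minimum.
By Lemma~\ref{glue}, $W\cup_{Y_1}Z$ is a cap of $Y_0$, and
\[
\kappa(Y_0)\leq c(W\cup_{Y_1}Z)=c(W)+\kappa(Y_1).
\]
This is the inequality in (iv).
\end{proof}

\begin{rem}
An odd 4-manifold $W$ with $b_1(W)=0$ and with a single boundary component $Y$ is a cap of $-Y$.
Hence $c(W)\geq\kappa(-Y)\geq-\kappa(Y)$.
This is the version of (iv) for one boundary component, for free and non-free involutions alike.
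\end{rem}

\section{Calculations}\label{sec: calc}

We now prove Theorem~\ref{values}.
We shall use the following consequence of Theorem~\ref{main}~(iii):
\begin{equation}\label{eq: sharp}
\text{if $\kappa(Y)\leq x$ and $\kappa(-Y)\leq-x$, then $\kappa(\pm Y)=\pm x$.}
\end{equation}

\subsection{Comparison and connected sums}

\begin{proof}[Proof of Theorem~\ref{values}~(i)]
The caps $\pm D^4$ and \eqref{eq: sharp} give $\kappa(S^3)=0$.
Let $Z$ and $Z'$ be caps of $Y$ and $-Y$.
Removing an invariant ball around an interior fixed point turns them into cobordisms from $Y$ to $S^3$ and from $S^3$ to $Y$.
Therefore $\kappa'(Y)\leq c(Z)$ and $0\leq c(Z')+\kappa'(Y)$.
Now minimize over $Z$ and $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}~(ii)]
Let $T$ be the odd cobordism from $Y\sqcup Y'$ to $Y\#Y'$ given by one equivariant 1-handle.
It has $b_1=b_2=0$.
Gluing caps of $Y$ and $Y'$ to $-T$ gives a cap of $Y\#Y'$.
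Gluing caps of $Y\#Y'$ and $-Y'$ to $T$ gives a cap of $Y$.
Hence
\[
\kappa(Y)-\kappa(-Y')\leq\kappa(Y\#Y')\leq\kappa(Y)+\kappa(Y'),
\]
and the two bounds agree by assumption.
\end{proof}

\subsection{Seifert homology spheres}
We use the even plumbings of Neumann and Raymond~\cite{NR}.
Fukumoto and Taniguchi~\cite{FT} compute $\kKMT$ in a similar spirit from spin orbifolds with circle action.

\begin{proof}[Proof of Theorem~\ref{values}~(iii)]
The circle acts on the $k$-th coordinate with weight $a_1\cdots a_n/a_k$, which is odd only for $k=1$.
So $\iota$ is the action of $-1\in S^1$.
Let $(a_k,b_k)$ be unnormalized Seifert invariants of $Y$, with no separate integer term.
Replacing $(b_1,b_k)$ by $(b_1-a_1,b_k+a_k)$ where necessary, we make $b_k$ even for all $k\geq2$.
We discard any pair $(1,0)$.
Now $a_k$ and $b_k$ have opposite parity for every $k$, so $a_k/b_k$ has a continued fraction expansion with even entries.

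Thus $Y$ bounds a star-shaped plumbing $P$ with even weights, and the circle action extends over $P$ \cite{NR}.
This makes $P$ a simply connected odd 4-manifold whose involution is homologically trivial.
Its Wu class vanishes, so $\sigma(P)=8\bar\mu(Y)$ by the definition of $\bar\mu$ \cite{Ne}.
Hence $\mp P$ is a cap of $\pm Y$ with $c(\mp P)=\mp\bar\mu(Y)/2$, and \eqref{eq: sharp} applies.
\end{proof}

\subsection{Two-bridge knots}
For non-zero even integers $m_1,\dots,m_r$, let $P=P(m_1,\dots,m_r)$ be the linear plumbing of the disk bundles of $\mathcal O(m_k)\to\C P^1$ at real points.
Complex conjugation makes $P$ an odd 4-manifold, and acts by $-1$ on $H_2(P)$.
By diagonal dominance, the intersection form is non-degenerate and $b^-(P)$ is the number of negative $m_k$.

Every two-bridge knot $K$ has a Seifert surface that is a linear plumbing of twisted annuli \cite[Chapter~12]{BZ}.
The double cover of $D^4$ branched along the pushed-in surface is such a $P$, and $\sigma(P)=\sigma(K)$ \cite{Kau,AK}.

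\begin{lem}\label{embed}
If all $m_k$ are negative, then $P$ embeds equivariantly, preserving orientation, in a closed odd 4-manifold $X$ with $b_1(X)=c(X)=0$.
\end{lem}

\begin{proof}
First let all $m_k$ equal $-2$.
We may lengthen the chain, so assume that $r=2n\geq2$.
Then $P$ is the Milnor fiber of $x^2+y^2+z^{2n+1}$, with the involution $x\mapsto-x$.
Let $M$ be the Milnor fiber of the $D_{2n+2}$-singularity
\[
f=x^2+y^2z+z^{2n+1},
\]
with the same involution.
Near the origin, the deformation $f+\epsilon y^2$ equals $x^2+y'^2+z^{2n+1}$, where $y'=y\sqrt{z+\epsilon}$.
So $M$ contains $P$ equivariantly.

Let $\widetilde M$ be the minimal resolution of a compact conical neighborhood of the singular point of $\{f=0\}$.
Both $M$ and $\widetilde M$ are simply connected and negative definite of rank $2n+2$, and the residue form $dy\wedge dz/x$ is holomorphic and nowhere zero on both (see \cite{Du}).
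In particular, their spin structures agree on the link of the singularity.
The involution is the element $-1$ of the circle action with weights $(2n+1,2n,2)$.
This action lifts to $\widetilde M$, so the involution is homologically trivial there.
Hence $c(-\widetilde M)=(2n+2)/16=-c(M)$, and we take $X=M\cup(-\widetilde M)$.

It remains to lower the weights.
Let $S^2\times S^2$ carry the involution that exchanges the factors, so that $c(S^2\times S^2)=0$.
The graph of a reflection of $S^2$ is an invariant sphere of square $-2$, on which the involution acts as a reflection.
Form the equivariant connected sum of pairs, at fixed points, of this sphere in $S^2\times S^2$ and the $k$-th sphere of the chain in $X$.
This preserves $b_1(X)=c(X)=0$.
An invariant neighborhood of the new chain is the plumbing with $m_k$ replaced by $m_k-2$, because a complex line bundle with real structure over $\C P^1$ is determined by its degree.
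Repeating this step proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}~(iv)]
Write $Y=\partial P$ as above.
Let $P_1,\dots,P_t\subset\Int P$ be disjoint invariant neighborhoods of the maximal subchains with negative weights.
Embed each $P_k$ in a closed manifold $X_k$ as in Lemma~\ref{embed}.
In $-P$, replace each $-P_k$ by $X_k\setminus\Int P_k$, which has the same boundary.
By Lemma~\ref{glue}, the result is a cap $Z$ of $Y$ with
\begin{align*}
c(Z)&=c(-P)-\sum_k\bigl(c(-P_k)+c(P_k)\bigr)\\
&=-\frac{\sigma(P)}{16}+b^-(P)-\sum_kb_2(P_k)=-\frac{\sigma(K)}{16}.
\end{align*}
The same argument for $-P=P(-m_1,\dots,-m_r)$ gives $\kappa(-Y)\leq\sigma(K)/16$.
Now apply \eqref{eq: sharp}.
\end{proof}

\end{document}
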